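\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\tk}{T^{(k)}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Ramsey numbers of generalized triangles]
{Multicolor Ramsey numbers\\ of generalized triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that for every $r\ge2$ the $r$-color Ramsey number of the triple system $F_5=\{abc,abd,cde\}$ does not exceed the $r$-color Ramsey number of the triangle, as suggested by Axenovich, Gy\'arf\'as, Liu, and Mubayi. We also lower their upper bound on the former number from $r!$ to $r^{(1/2+o(1))r}$, and extend this estimate to generalized triangles of any uniformity.
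\end{abstract}

\maketitle

\section{Introduction}

By a \emph{$k$-graph} we mean a family of $k$-element sets, called \emph{edges}, and $K_n^{(k)}$ stands for the family of all $k$-element subsets of a set of $n$ vertices. We often write $xy$ and $xyz$ for $\{x,y\}$ and $\{x,y,z\}$. Given a $k$-graph $F$, its \emph{Ramsey number} $R(F;r)$ is the least $n$ for which a monochromatic copy of $F$ appears whenever the edges of $K_n^{(k)}$ are colored with $r$ colors. The \emph{generalized triangle} $\tk$ is the $k$-graph with the three edges
$$A\cup\{x\},\qquad A\cup\{y\},\qquad B\cup\{x,y\},$$
where $|A|=k-1$, $|B|=k-2$, $x\neq y$, and the sets $A$, $B$, $\{x,y\}$ are pairwise disjoint. Thus $T^{(2)}$ is the triangle $K_3$, while $T^{(3)}$ is the triple system $\{abc,abd,cde\}$, usually denoted by $F_5$.

For the triangle, classical arguments of Schur~\cite{S} and of Greenwood and Gleason~\cite{GG} give
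\begin{equation}\label{eq:K3}
\frac{3^r+3}2\le R(K_3;r)\le 3\cdot r!\,.
\end{equation}
Only recently it was shown~\cite{OAI} that $R(K_3;r)=r^{\Theta(r)}$; see Steiner~\cite{St} for superexponential lower bounds for longer odd cycles. Triple systems were studied from this point of view by Axenovich, Gy\'arf\'as, Liu, and Mubayi~\cite{AGLM}. They proved that, for some $c>0$ and all $r\ge4$,
\begin{equation}\label{eq:AGLM}
2^{cr}\le R(F_5;r)\le r!\,.
\end{equation}
They also found the values for two and three colors, and remarked that the inequality $R(F_5;r)\le R(K_3;r)$ might hold, although their method does not yield it. It cannot be read off from the link of a vertex, because all the triples through one vertex form an $F_5$-free family whose link is a complete graph. Our first result confirms this inequality.

\begin{theorem}\label{thm1}
For all $r\ge2$ we have $R(F_5;r)\le R(K_3;r)$.
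\end{theorem}

For $r=2$ both sides equal $6$, and for $r=1$ the inequality fails. When $r$ is large much more is true, and in every uniformity.

\begin{theorem}\label{thm2}
Let $k\ge3$ and $\varepsilon>0$ be fixed. Then, as $r\to\infty$,
\begin{equation}\label{eq:a}
R(\tk;r)\le 2^{(k-2+o(1))r}\,r^{r/(k-1)},
\end{equation}
and for all sufficiently large $r$
\begin{equation}\label{eq:b}
R(\tk;r)\le R\Big(K_3;\Big\lfloor\Big(\frac3{k+1}+\varepsilon\Big)r\Big\rfloor\Big).
\end{equation}
\end{theorem}

For $k=3$, estimate (\ref{eq:a}) replaces the upper bound in (\ref{eq:AGLM}) by its square root, up to an exponential factor, and (\ref{eq:b}) says that almost a quarter of the colors on the right-hand side of Theorem~\ref{thm1} can be dropped. We do not know whether $R(F_5;r)$ grows faster than exponentially.

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}

We need two groups of known results. The first concerns few colors. The values for $F_5$ are from~\cite{AGLM}, and those for $K_3$ can be found in the survey~\cite{Radz}.

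\begin{lemma}\label{small}
We have $R(F_5;2)=6$ and $R(F_5;3)=7$. Moreover, for $r=2,3,4,5,6$, the number $R(K_3;r)$ is at least $6,17,51,162,538$, respectively.
\end{lemma}

The second is the lower bound from~\cite{OAI}. It is used only for~(\ref{eq:b}).

\begin{lemma}\label{super}
As $r\to\infty$, we have $R(K_3;r)\ge r^{(1/3-o(1))r}$.
\end{lemma}

We use the absence of a monochromatic $\tk$ only through the following restatement of the definition.

\begin{fact}\label{basic}
Let the edges of $K_n^{(k)}$ be colored with no monochromatic $\tk$, and let $A\cup\{x\}$ and $A\cup\{y\}$, where $|A|=k-1$, be two distinct edges of color $i$. Then every edge of color $i$ which contains both $x$ and $y$ intersects $A$.
\end{fact}

The next two lemmas carry the weight of the paper. Both of them turn a coloring of a complete hypergraph into a triangle-free coloring of a complete graph. The first keeps all the vertices, while the second gives up some vertices in order to save colors.

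\begin{lemma}\label{l1}
Let $r\ge2$ and $n\ge 20r^2+14r+3$. If $K_n^{(3)}$ has an $r$-coloring with no monochromatic $F_5$, then $K_n$ has an $r$-coloring with no monochromatic triangle.
\end{lemma}

\begin{lemma}\label{l2}
Let $k\ge3$, $t\ge1$, and $r>(k-2)t$. Then
$$R(\tk;r)\le \big(kr2^{r+1}\big)^{k-2}\max\Big\{2(k+2)r^t,\ R\big(K_3;r-(k-2)t\big)\Big\}.$$
\end{lemma}

They are proved in Sections~\ref{sec3} and~\ref{sec4}. Let us first derive the two theorems from them.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $r\ge7$ and $n=R(K_3;r)$. By (\ref{eq:K3}),
$$n\ge \frac{3^r+3}2\ge 20r^2+14r+3.$$
Indeed, for $r=7$ the last inequality reads $1095\ge1081$, and the ratio of its two sides increases with $r$. Since every $r$-coloring of $K_n$ has a monochromatic triangle, Lemma~\ref{l1} gives $R(F_5;r)\le n$.

The cases $r=2,3$ are contained in Lemma~\ref{small}. For $r=4,5,6$ we use the recursion behind the upper bound in (\ref{eq:AGLM}), namely
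\begin{equation}\label{eq:rec}
R(F_5;r)\le (r-1)\big(R(F_5;r-1)-1\big)+5.
\end{equation}
We recall its proof from~\cite{AGLM}. Take an $r$-coloring of $K_n^{(3)}$, $n\ge r+3$, with no monochromatic $F_5$, and two triples $abx$ and $aby$ of the same color. By Fact~\ref{basic}, this color does not occur on the triples $xyz$ with $z\notin\{a,b\}$. So there is a set $S$ of at least $(n-4)/(r-1)$ vertices $z$ for which all the triples $xyz$ have the same color $i$. By Fact~\ref{basic} again, no triple inside $S$ has color $i$. Hence $|S|\le R(F_5;r-1)-1$, and (\ref{eq:rec}) follows.

Starting from $R(F_5;3)=7$, we get the upper bounds $23$, $93$, and $465$ for $r=4,5,6$. These are smaller than $51$, $162$, and $538$, respectively, so Lemma~\ref{small} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For fixed $k$ the first factor in Lemma~\ref{l2} equals $2^{(k-2+o(1))r}$.

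To get (\ref{eq:a}), put $t=\lceil r/(k-1)\rceil$ and $q=r-(k-2)t$. For large $r$ we have $1\le q\le r/(k-1)$, and so, by (\ref{eq:K3}), $R(K_3;q)\le 3r^{r/(k-1)}$. Since also $r^t\le r^{r/(k-1)+1}$, Lemma~\ref{l2} yields (\ref{eq:a}).

To get (\ref{eq:b}), put $t=\lceil r/(k+1)\rceil$ and $q=r-(k-2)t$. Now $q\le 3r/(k+1)$ and $q=3r/(k+1)-O(1)$. By Lemma~\ref{super},
$$R(K_3;q)\ge r^{(1/(k+1)-o(1))r}=r^{t-o(r)},$$
so Lemma~\ref{l2} gives
\begin{equation}\label{eq:q}
R(\tk;r)\le r^{o(r)}R(K_3;q).
\end{equation}
Let $q'=\lfloor\varepsilon r\rfloor$. Replace every vertex of a triangle-free $q$-coloring by a copy of a triangle-free coloring which uses $q'$ other colors. No monochromatic triangle arises, and therefore
$$R(K_3;q+q')>\big(R(K_3;q)-1\big)\big(R(K_3;q')-1\big)\ge r^{(\varepsilon/3-o(1))r}R(K_3;q),$$
where we used Lemma~\ref{super} once more. For large $r$ the right-hand side exceeds that of (\ref{eq:q}). As $q+q'\le(3/(k+1)+\varepsilon)r$, this proves (\ref{eq:b}).
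\end{proof}

\section{Proof of Lemma~\ref{l1}}\label{sec3}

Throughout this section $V$ is a set of $n\ge20r^2+14r+3$ vertices, $\chi$ is an $r$-coloring of its triples with no monochromatic $F_5$, and $m=2r$.

The plan is to order the vertices, assign to each $x\in V$ a partner $p(x)$, and give the pair $xy$, where $x$ precedes $y$, the color of the triple $\{x,p(x),y\}$. A monochromatic triangle then produces a monochromatic $F_5$, unless two of the pairs $\{x,p(x)\}$ overlap. Some overlaps are unavoidable, since we cannot afford to lose any vertices. We therefore let these pairs form a spanning tree, chosen so that all overlaps are harmless. One pair receives no color from this rule, and we make sure that a spare color is available for it.

Accordingly, we call a pair of vertices \emph{free} if some color appears on no triple containing it. For distinct $u,q,y\in V$, we call the path with edges $uq$ and $qy$ \emph{bad} if there is a fourth vertex $z$ such that
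$$\chi(quy)=\chi(quz)=\chi(qyz).$$
This condition is symmetric in $u$ and $y$. We denote by $D(uy)$ the set of all $q$ for which this path is bad.

\begin{fact}\label{f1}
For every pair $uy$ we have $|D(uy)|\le m$.
\end{fact}

\begin{proof}
Let $q\in D(uy)$, let $z$ be as in the definition, and let $i=\chi(quy)$. By Fact~\ref{basic} with $A=\{q,z\}$, the only triples of color $i$ which may contain $uy$ are $uyq$ and $uyz$. Thus each color accounts for at most two elements of $D(uy)$.
\end{proof}

\begin{fact}\label{f2}
Let $q\in V$, let $Z\subseteq V\setminus\{q\}$ be non-empty, and let $Y\subseteq V$ with $|Y|\ge2m$. Then some $y\in Y$ belongs to $D(qz)$ for at most $|Z|/2$ vertices $z\in Z$.
\end{fact}

\begin{proof}
Otherwise $\sum_{z\in Z}|D(qz)|>|Y||Z|/2\ge m|Z|$, contrary to Fact~\ref{f1}.
\end{proof}

The following two propositions supply a free pair and then the tree.

\begin{prop}\label{free}
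Every set $W\subseteq V$ with $|W|\ge 6r^2+r+2$ contains a vertex which forms a free pair with at least $2m$ other vertices of $W$.
\end{prop}

\begin{proof}
Put $N=|W|$, and let $X$ be the number of ordered pairs $(ab,xy)$ of disjoint two-element subsets of $W$ with $\chi(abx)=\chi(aby)$. For a fixed $ab$ the remaining $N-2$ vertices fall into $r$ classes according to the color $\chi(abx)$. So, by convexity,
$$X\ge\binom N2\frac{(N-2)(N-2-r)}{2r}.$$

Now fix $xy$. If it is not free, then for each color $i$ choose $z_i\in V$ with $\chi(xyz_i)=i$. By Fact~\ref{basic}, every pair $ab$ with $\chi(abx)=\chi(aby)=i$ contains $z_i$. Hence $xy$ contributes at most $r(N-3)$ to $X$. A free pair contributes at most $\binom{N-2}2$. If the assertion fails, then $W$ contains fewer than $mN=2rN$ free pairs, and
$$X\le\binom N2r(N-3)+2rN\binom{N-2}2<\binom N2\cdot 3r(N-2).$$
The two estimates give $N-2-r<6r^2$, a contradiction.
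\end{proof}

\begin{prop}\label{tree}
There is a tree with vertex set $V$ which contains no bad path and in which some edge is a free pair.
\end{prop}

\begin{proof}
We start with a star, whose leaves serve as attachment points. We attach to it a free pair and a long path, and finally hang the few remaining vertices on the unused leaves.

\smallskip
\emph{The star.} For $q\in V$ let $G_q$ be the graph on $V\setminus\{q\}$ whose edges are the pairs $uy$ with $q\in D(uy)$. By Fact~\ref{f1} these $n$ graphs have at most $m\binom n2$ edges in total, so one of them, say $G_s$, has average degree at most $m$. By Tur\'an's theorem $G_s$ has an independent set of size at least $(n-1)/(m+1)$. Since
$$n-1\ge 20r^2+14r+2=(m+1)(5m+2),$$
we may fix an independent set $L$ of $G_s$ with $|L|=5m+2$. The star with center $s$ and set of leaves $L$ contains no bad path.

\smallskip
\emph{The free pair.} The set $W=V\setminus(L\cup\{s\})$ has at least $20r^2+4r$ elements. By Proposition~\ref{free}, some $v\in W$ forms a free pair with at least $2m$ vertices of $W$. By Fact~\ref{f2} with $q=v$ and $Z=L$, one of these vertices, say $w$, satisfies $w\notin D(vz)$ for at least $|L|/2>m$ leaves $z\in L$. By Fact~\ref{f1}, one such leaf $z_0$ lies outside $D(sw)$. We add the edges $z_0w$ and $wv$. The two new paths of length two have middle vertices $z_0$ and $w$, and neither is bad.

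\smallskip
\emph{The long path.} We grow a path $u_0,u_1,u_2,\dots$ with $u_0=s$ and $u_1\in L\setminus\{z_0\}$. Let $Z_j$ be the set of vertices which are still outside the tree when the path ends at $u_j$; in particular, $Z_1=W\setminus\{v,w\}$. We maintain the condition
\begin{equation}\label{eq:inv}
\big|\{z\in Z_j:\ u_j\in D(u_{j-1}z)\}\big|\le\frac{|Z_j|+1}2.
\end{equation}
A vertex $u_1$ satisfying (\ref{eq:inv}) exists by Fact~\ref{f2} with $q=s$, $Z=Z_1$, and $Y=L\setminus\{z_0\}$. Suppose that (\ref{eq:inv}) holds for some $j\ge1$ and that $|Z_j|>4m$. Then the set
$$Y=\{z\in Z_j:\ u_j\notin D(u_{j-1}z)\}$$
has at least $2m$ elements. By Fact~\ref{f2} with $q=u_j$ and $Z=Z_j$, some $u_{j+1}\in Y$ belongs to $D(u_jz)$ for at most $|Z_j|/2=(|Z_{j+1}|+1)/2$ vertices $z\in Z_j$. We add the edge $u_ju_{j+1}$. It creates no bad path, because $u_{j+1}\in Y$, and (\ref{eq:inv}) holds for $j+1$. The process stops when at most $4m$ vertices are left outside the tree.

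\smallskip
\emph{The remaining vertices.} We join these vertices, one at a time, to distinct elements of $L\setminus\{z_0,u_1\}$, a set of size $5m$. When a vertex $y$ is processed, fewer than $4m$ of these elements have been used, and at most $m$ of them lie in $D(sy)$. So $y$ can be joined to an unused leaf outside $D(sy)$, and no bad path arises.

\smallskip
The resulting tree spans $V$ and has the free pair $vw$ as an edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l1}]
Take the tree from Proposition~\ref{tree}. Order its vertices as $v_1,\dots,v_n$ so that $v_1v_2$ is a free edge of the tree and each $v_j$, $j\ge2$, has exactly one neighbor among $v_1,\dots,v_{j-1}$. Denote this neighbor by $p(v_j)$, and put $p(v_1)=v_2$.

Let $\varphi(v_1v_2)$ be a color which appears on no triple containing $v_1v_2$. For every other pair $xy$, with $x$ preceding $y$, we have $p(x)\ne y$, and we set
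$$\varphi(xy)=\chi\big(\{x,p(x),y\}\big).$$

Suppose that vertices $x,y,z$, listed in increasing order, span a triangle which is monochromatic under $\varphi$. If $y=v_2$, then $x=v_1$ and $\varphi(v_1v_2)=\varphi(v_1z)=\chi(v_1v_2z)$, contrary to the choice of $\varphi(v_1v_2)$. So $y$ comes after $v_2$, and the triples
$$\{x,p(x),y\},\qquad\{x,p(x),z\},\qquad\{y,p(y),z\}$$
have the same color under $\chi$. By Fact~\ref{basic}, $p(y)\in\{x,p(x)\}$. Put $q=p(y)$ and write $\{x,p(x)\}=\{q,u\}$. Then $uq$ and $qy$ are two distinct edges of the tree, while the three triples above are $quy$, $quz$, and $qyz$. Thus the tree contains a bad path, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{l2}}\label{sec4}

Fix $k$, $t$, and $r$ as in the lemma, and note that $r>t\ge1$. Put
$$M=(k+2)r^t\qquad\text{and}\qquad K=kr2^{r+1}.$$
Throughout this section $\chi$ is a coloring of the edges of a complete $k$-graph with colors from $[r]=\{1,\dots,r\}$ and with no monochromatic $\tk$.

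This time every vertex gets $k-2$ partners of its own. We find them one at a time, and each new partner rules out $t$ further colors. To keep track of this, for $I\subseteq[r]$ we call a family $\cB$ of pairwise disjoint $s$-element sets an \emph{$(s,I)$-system} if no edge with color in $I$ both lies in $\bigcup\cB$ and contains a member of $\cB$. The members of $\cB$ are called \emph{blocks}. In each block we fix an arbitrary vertex and call it the \emph{head} of the block.

\begin{prop}\label{step}
Let $1\le s\le k-2$, and let $\cB$ be an $(s,I)$-system with $|\cB|\ge2M$. Then, for some $t$-element set $J\subseteq[r]\setminus I$, there is an $(s+1,I\cup J)$-system with at least $|\cB|/K$ blocks.
\end{prop}

\begin{proof}
We first find a single new block. This is done by iterating the pigeonhole step used in~\cite{AGLM} for (\ref{eq:rec}), but only $t$ times.

\begin{claim}\label{cl}
Let $\cP\subseteq\cB$ and $|\cP|\ge M$. Then there are two distinct blocks $B,B'\in\cP$, a family $\cG\subseteq\cP\setminus\{B,B'\}$ of at most $(k-1)t$ blocks, and a $t$-element set $J\subseteq[r]\setminus I$, such that every edge with color in $J$ which contains the heads of both $B$ and $B'$ intersects $\bigcup\cG$.
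\end{claim}

\begin{proof}
We define families $\cP=\cP_0\supseteq\cP_1\supseteq\dots\supseteq\cP_t$. Given $\cP_{j-1}$, move $k-s$ of its blocks to $\cG$. Let $A_j$ be the $(k-1)$-element set made of the first of these blocks and the heads of the other $k-1-s$. Classify the remaining blocks of $\cP_{j-1}$ by the color of $A_j\cup\{x\}$, where $x$ is the head of the block. Let $\cP_j$ be a largest class, and let $i_j$ be its color.

We have $|\cP_j|\ge(|\cP_{j-1}|-k)/r$. Since $r\ge2$, this implies $|\cP_j|+k\ge(|\cP_{j-1}|+k)/r$, and so
$$|\cP_j|\ge(k+2)r^{t-j}-k.$$
In particular, $|\cP_j|>k$ for $j<t$, so all $t$ steps can be carried out, and $|\cP_t|\ge2$.

By Fact~\ref{basic}, for each $j\le t$,
\begin{equation}\label{eq:meet}
\begin{gathered}
\text{every edge of color $i_j$ which contains the heads}\\
\text{of two blocks of $\cP_j$ intersects $A_j$.}
\end{gathered}
\end{equation}
Let $x$ be the head of a block of $\cP_l$. The edge $A_l\cup\{x\}$ has color $i_l$, lies in $\bigcup\cB$, and contains a block, so $i_l\notin I$. If $j<l$, then this edge lies in $\bigcup\cP_j$, so it is disjoint from $A_j$. It also contains two heads, namely $x$ and the head of the block inside $A_l$. Hence $i_l\ne i_j$ by (\ref{eq:meet}).

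Thus $J=\{i_1,\dots,i_t\}$ is a $t$-element subset of $[r]\setminus I$. By (\ref{eq:meet}), any two blocks $B,B'\in\cP_t$ have the required property.
\end{proof}

Start with $\cP=\cB$ and, as long as $|\cP|\ge M$, perform the following round. Apply Claim~\ref{cl} to $\cP$. Record the set $J$ and the $(s+1)$-element set formed by $B$ and the head of $B'$. Then delete from $\cP$ the blocks $B$ and $B'$ and all the blocks of $\cG$.

Each round deletes at most $(k-1)t+2\le kr$ blocks, and more than $|\cB|-M\ge|\cB|/2$ blocks are deleted in total. So there are at least $|\cB|/(2kr)$ rounds, and in at least $|\cB|/(2kr\cdot2^r)=|\cB|/K$ of them the same set $J$ is recorded. Let $\cB'$ be the family of the $(s+1)$-element sets recorded in these rounds.

No block is used twice. Hence the members of $\cB'$ are pairwise disjoint, and $\bigcup\cB'$ is disjoint from the set $\bigcup\cG$ of every round. Let $e\subseteq\bigcup\cB'$ be an edge which contains a member of $\cB'$. Then $e$ lies in $\bigcup\cB$ and contains a block of $\cB$, so $\chi(e)\notin I$. By Claim~\ref{cl}, also $\chi(e)\notin J$. Therefore $\cB'$ is an $(s+1,I\cup J)$-system.
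\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
Let $N=\max\{2M,\,R(K_3;r-(k-2)t)\}$, and suppose that the complete $k$-graph colored by $\chi$ has $K^{k-2}N$ vertices. Its one-element sets form a $(1,\emptyset)$-system. Applying Proposition~\ref{step} for $s=1,\dots,k-2$, we obtain a $(k-1,I)$-system with $|I|=(k-2)t$ and at least $N$ blocks. Let $B_1,\dots,B_N$ be some of its blocks, and let $x_1,\dots,x_N$ be their heads.

For $1\le j<l\le N$, give the pair $jl$ the color $\chi(B_j\cup\{x_l\})$. This color lies outside $I$, so at most $r-(k-2)t$ colors are used. By the choice of $N$ there is a monochromatic triangle, say on $j<l<h$. Then the edges
$$B_j\cup\{x_l\},\qquad B_j\cup\{x_h\},\qquad B_l\cup\{x_h\}$$
have the same color. The last of them contains $x_l$ and $x_h$ and is disjoint from $B_j$, which contradicts Fact~\ref{basic}. Hence $R(\tk;r)\le K^{k-2}N$.
\end{proof}

\end{document}
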